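\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\gh}{\mathsf{g}}
\newcommand{\ff}{\mathsf{f}}

\title{A short proof of homological stability for symmetric complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers, Miller and Tran proved rational homological stability for complements of closures of strata in symmetric powers of a manifold, settling Conjecture F of Vakil and Wood. We give a short proof of their theorem with all of their stable ranges. It does not use homological stability for configuration spaces, and it treats open, closed, orientable and non-orientable manifolds together.
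\end{abstract}

\maketitle

\section{Introduction}

Our aim is to derive the main theorem of Kupers, Miller and Tran \cite{KMT} from textbook algebraic topology. We first recall the spaces involved. Let $M$ be a smooth manifold without boundary. A point of $\Sym_k(M)=M^k/\fS_k$ is a finite set of particles in $M$ with multiplicities, and these multiplicities form a partition of $k$.

\begin{definition}
For a partition $\lambda$ of $k$, let $S_\lambda(M)\subset\Sym_k(M)$ be the locus where the multiplicities are given by $\lambda$. The \emph{symmetric complement} $W_\lambda(M)$ is obtained from $\Sym_k(M)$ by removing the closure of $S_\lambda(M)$.
\end{definition}

Write $1^j\lambda$ for $\lambda$ with $j$ extra parts equal to $1$. For instance, $W_{1^j2}(M)$ is the space of $j+2$ distinct unordered particles, while in $W_{1^j3}(M)$ double points are permitted and triple points are not. Conjecture F of \cite{VW} predicted that, for a smooth irreducible complex variety, each rational Betti number of $W_{1^j\lambda}$ is eventually constant in $j$. It is a consequence of the following theorem.

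\begin{theorem}\label{main}
Suppose that $M$ is connected of dimension $d\geq2$. Let $\lambda$ be a partition of $k$, let $j\geq 0$ and put $n=j+k$. The transfer map
\[\tau\colon H_i(W_{1^{j+1}\lambda}(M);\Q)\to H_i(W_{1^j\lambda}(M);\Q)\]
is an isomorphism in each of the following cases:
\begin{enumerate}[(i)]
\item $i\leq n-1$;
\item $i\leq n$, and $M$ is not an orientable surface;
\item $i<\min(a+1,\frac d2)(n+1)-1$, where $a\geq0$ is an integer such that $\tilde H_q(M;\Q)=0$ for all $q\leq a$.
\end{enumerate}
\end{theorem}

Part (i) is the main theorem of \cite{KMT}, and (ii) and (iii) contain the refined ranges given there by the function $f_{M,k}$. Part (iii) is slightly stronger than its counterpart, which assumes that $M$ is orientable and has the range $i\leq\min(a+1,\frac d2)n-1$. The stabilization map of an open manifold is treated in Remark \ref{remstab}.

The proof uses the K\"unneth theorem, the Thom isomorphism, and the Serre spectral sequence of one Fadell--Neuwirth bundle. It assumes no stability theorem, so the case $\lambda=2$ is a proof of rational stability for configuration spaces.

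\subsection{Motivation for the argument}
The limits computed in \cite{VW} are expressed through the zeta function $\sum_n[\Sym_n(M)]t^n$. This suggests dividing the generating series of the symmetric complements by the zeta function. The quotient is an inclusion--exclusion sum over the ways to exempt some particles from the condition on multiplicities. We call the exempt particles \emph{ghosts}. A particle that stands alone has no effect on the condition, so the terms in which it is a ghost cancel those in which it is not. Only configurations with at most $n/2$ distinct points survive, and these have codimension at least $dn/2$. We carry out this division on singular chains.

\subsection{Earlier work}
The proof in \cite{KMT} imports stability theorems for configuration spaces due to Church \cite{Ch}, Randal-Williams \cite{RW} and Knudsen \cite{Kn}. It passes to symmetric complements of open manifolds by compactly supported cohomology and Poincar\'e duality for orbifolds. It then compares the stabilization map with the transfer, and reaches closed manifolds by a semisimplicial resolution. None of these steps is needed here. We do keep the transfer map and the filtration by the number of distinct particles, which goes back to Arnol'd \cite{Ar}. Petersen \cite{Pe} gave a second proof of Conjecture F using poset homology and FI-modules. It applies to singular spaces and gives representation stability, but no explicit range.

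Several of our ideas have precedents. Separating the isolated particles and bounding the rest by codimension is also the strategy of \cite{Ch,Pe}. Division by symmetric powers appears in Ho's work \cite{Ho1,Ho2} as a derived tensor product, which he analyzes for spaces of bounded multiplicity using factorization homology. Our complex $K_n$ is a Koszul-type model of the dual construction, and is a relative of the FI-hyperhomology used in \cite{MW}. The exterior power that controls double points in Lemma \ref{lempairs} is familiar from \cite{Kn,Ba}. For configuration spaces, the answer in odd dimensions is due to B\"odigheimer, Cohen and Taylor \cite{BCT}. What we add is the explicit complex of Definition \ref{defE} and the direct estimate of Proposition \ref{propvanish}.

\subsection{Outline}
Section \ref{secstrata} sets up the transfer and the Thom isomorphism for strata. Section \ref{secodd} disposes of odd dimensions by a sign argument. Section \ref{secghost} introduces ghosts and proves a vanishing result, from which Section \ref{seceven} deduces the theorem in even dimensions.

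\section{Strata and the transfer map}\label{secstrata}

In this section we pass to ordered tuples and record two standard computations. All chains and homology groups are rational. A vector in a representation of $\fS_n$ is \emph{anti-invariant} if $\fS_n$ acts on it by the sign. We use freely that taking invariants or anti-invariants is exact, and that $H_*(X/G)\cong H_*(X)^G$ for a finite group $G$ acting smoothly on a manifold $X$.

For a partition $\pi$ of the set $\{1,\dots,n\}$ into blocks, the \emph{stratum} $M_\pi\subset M^n$ consists of the tuples in which $x_i=x_{i'}$ exactly when $i$ and $i'$ lie in the same block. If $\pi$ has $b$ blocks, then $M_\pi$ is a submanifold of codimension $d(n-b)$. It is a copy of the space $F_b(M)$ of $b$ distinct ordered points. Let $V_b\subset M^n$ be the open set of tuples with at least $b$ distinct entries.

Let $m_1,\dots,m_l$ be the parts of $\lambda$ that exceed $1$. If $l=0$, the symmetric complements are empty, so we assume $l\geq1$. Call a tuple \emph{forbidden} if there are disjoint sets of indices, of sizes $m_1,\dots,m_l$, on each of which it is constant. Otherwise call it \emph{allowed}. For every $n\geq0$ let $X_n\subset M^n$ be the set of allowed tuples. When $n=j+k$, the forbidden tuples form the closure of the preimage of $S_{1^j\lambda}(M)$, so $W_{1^j\lambda}(M)=X_n/\fS_n$. We use only the following evident properties.
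\begin{enumerate}[(A)]
\item $X_n$ is an $\fS_n$-invariant open union of strata containing $F_n(M)$.
\item An allowed tuple stays allowed when an entry is deleted.
\item A forbidden tuple stays forbidden when an entry different from all the others is deleted.
\end{enumerate}

\begin{definition}
The \emph{transfer} $\tau\colon H_*(X_{n+1})^{\fS_{n+1}}\to H_*(X_n)^{\fS_n}$ is the map induced by deleting the last entry. It agrees with the transfer of \cite{KMT} up to the factor $n+1$.
\end{definition}

The same definition applies to the full powers of $M$. Put $P_s=(\tilde H_*(M)^{\otimes s})^{\fS_s}$, so that $P_0=\Q$. For $a$ as in Theorem \ref{main}(iii), $P_s$ vanishes in degrees below $(a+1)s$. Since $M$ is connected, we may always take $a=0$.

\begin{lemma}\label{lemsym}
For $s\geq1$, the map $\tau\colon H_*(M^s)^{\fS_s}\to H_*(M^{s-1})^{\fS_{s-1}}$ is surjective with kernel $P_s$.
\end{lemma}

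\begin{proof}
Write $H_*(M)=\Q p\oplus\tilde H_*(M)$, where $p$ is the class of a point. Send $y\in P_u$ to the sum of the $\binom su$ ways of inserting $s-u$ tensor factors $p$ into $y$. By the K\"unneth theorem, this identifies $P_0\oplus\dots\oplus P_s$ with $H_*(M^s)^{\fS_s}$. The map $\tau$ becomes the projection that drops the last summand.
\end{proof}

Let $\cO_\pi$ be the orientation local system of the normal bundle of $M_\pi$. For $\pi$ with $b$ blocks, put
\[h_*(\pi)=H_{*-d(n-b)}(M_\pi;\cO_\pi).\]

\begin{lemma}\label{lemthom}
Let $U'\subset U\subset M^n$ be open unions of strata, and suppose that all strata in $U\setminus U'$ have $b$ blocks. There is an isomorphism
\[H_*(U,U')\cong\bigoplus_{M_\pi\subset U\setminus U'}h_*(\pi),\]
compatible with permutations and with inclusions of such pairs for the same $b$. A transposition of two indices in one block of $\pi$ acts on $h_*(\pi)$ by $(-1)^d$. The same holds with coefficients in $\cL^{\boxtimes n}$, for any rank one local system $\cL$ on $M$.
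\end{lemma}

\begin{proof}
The closure of a stratum adds only strata with fewer blocks. Hence the strata in $U\setminus U'$ are disjoint closed submanifolds of $U$, and excision and the Thom isomorphism give the formula. The transposition fixes $M_\pi$ pointwise, and on each normal space it is an involution whose $(-1)$-eigenspace has dimension $d$. It acts trivially on the restriction of $\cL^{\boxtimes n}$ to $M_\pi$ because $\cL$ has rank one.
\end{proof}

\section{The proof for manifolds of odd dimension}\label{secodd}

In this section we show that, in odd dimensions, rational homology does not detect the removal of the forbidden configurations. We state the sign argument for both parities, since it will be used again.

\begin{lemma}\label{lemsign}
Let $\cL$ be a rank one local system on a $d$-manifold $N$, and let $U\subset N^n$ be an $\fS_n$-invariant open union of strata containing $F_n(N)$. Then
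\[H_*(U;\cL^{\boxtimes n})\to H_*(N^n;\cL^{\boxtimes n})\]
is an isomorphism on invariants if $d$ is odd, and on anti-invariants if $d$ is even.
\end{lemma}

\begin{proof}
Pass from $U$ to $N^n$ through the open sets $U\cup V_b$. By Lemma \ref{lemthom}, the relative homology at each step is a sum of groups $h_*(\pi)$, where each $\pi$ has a block of size at least $2$. A transposition in that block acts on $h_*(\pi)$ by $(-1)^d$, but it acts on the vectors under consideration by $(-1)^{d+1}$. So every component of such a vector is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $d$]
By Lemma \ref{lemsign}, $H_*(X_n)^{\fS_n}\cong H_*(M^n)^{\fS_n}$, compatibly with $\tau$. By Lemma \ref{lemsym}, $\tau$ is an isomorphism for $i<(a+1)(n+1)$. This contains all three ranges.
\end{proof}

\section{Ghost particles}\label{secghost}

In this section and the next, $d$ is even. Put $\epsilon=1$ if $M$ is orientable and $\epsilon=0$ if it is not.

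Let $I$ be the chain complex with basis $\rr,\ff$ in degree $0$ and $\gh$ in degree $-1$, and with differential
\[\partial\rr=\gh,\qquad\partial\ff=-\gh.\]
The letters stand for \emph{real}, \emph{free} and \emph{ghost}. The words of length $n$ in these letters form a basis of $I^{\otimes n}$. The group $\fS_n$ acts with the usual Koszul signs, so a permutation that preserves a word multiplies it by the sign of the induced permutation of its ghosts.

\begin{definition}\label{defE}
For a word $w$ of length $n$, let $U_w\subset M^n$ be the open set of tuples whose entries in the real positions of $w$ form an allowed tuple. With $C_*$ denoting singular chains, put
\[E_n=\bigoplus_w C_*(U_w)\otimes w\ \subset\ C_*(M^n)\otimes I^{\otimes n}.\]
Let $K_n\subset E_n$ be the sum over the words with no free letter.
\end{definition}

The differential of $I^{\otimes n}$ turns letters into ghosts, and by (B) this can only enlarge $U_w$. So $E_n$ and $K_n$ are subcomplexes, and both are preserved by the diagonal action of $\fS_n$. Note that $K_0=C_*(\mathrm{pt})$. This section is devoted to the following estimate.

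\begin{proposition}\label{propvanish}
We have $H_i(K_n)^{\fS_n}=0$ for $i<\frac{dn}2-\epsilon$.
\end{proposition}

We first deal with double points. Suppose that $q$ two-element blocks of $\pi$ have been chosen, each with an ordering. Then $\fS_q$ permutes these ordered pairs, and so acts on $H_*(M_\pi;\cO_\pi)$.

\begin{lemma}\label{lempairs}
The anti-invariants of $\fS_q$ in $H_i(M_\pi;\cO_\pi)$ vanish for $i<q-\epsilon$.
\end{lemma}

\begin{proof}
Let $\pi$ have $b$ blocks. Forgetting the $q$ chosen points gives a fiber bundle $M_\pi\cong F_b(M)\to F_{b-q}(M)$ with fiber $F_q(N)$, where $N$ is $M$ with $b-q$ points removed \cite{FN}. The group $\fS_q$ acts fiberwise, so by the Serre spectral sequence it suffices to prove the vanishing for a fiber.

Each chosen pair contributes a copy of the tangent bundle of $N$ to the normal bundle, and the other blocks contribute summands that are constant along the fiber. Thus $\cO_\pi$ restricts to $\cO^{\boxtimes q}$, where $\cO$ is the orientation system of $N$. Since $d$ is even, $\fS_q$ permutes these factors without signs. By Lemma \ref{lemsign} and the K\"unneth theorem, the anti-invariants in the homology of the fiber are those of $H_*(N;\cO)^{\otimes q}$.

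As $d\geq2$, the manifold $N$ is connected, and it is orientable exactly when $M$ is. So $H_0(N;\cO)$ has dimension $\epsilon\leq1$. In an anti-invariant tensor a basis vector of degree zero cannot be repeated, so at least $q-\epsilon$ factors have positive degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propvanish}]
Intersecting each $U_w$ with the sets $V_b$ gives a finite filtration of $K_n$. It suffices to prove the vanishing for its quotients, the double complexes
\[\bigoplus_w C_*(U_w\cap V_b,U_w\cap V_{b+1})\otimes w.\]
Take homology in the singular direction first. By Lemma \ref{lemthom}, the result is the complex
\begin{equation}\label{eqpage}
\bigoplus_{\pi\text{ with $b$ blocks}}h_*(\pi)\otimes L_\pi,
\end{equation}
where $L_\pi\subset\langle\rr,\gh\rangle^{\otimes n}$ is the subcomplex spanned by the words $w$ with $M_\pi\subset U_w$. By the spectral sequence of the double complex, it is enough to show that the homology of \eqref{eqpage} has no invariants in total degrees below $\frac{dn}2-\epsilon$.

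Suppose that $\pi$ has a block of size one. By (B) and (C), the condition $M_\pi\subset U_w$ does not depend on the letter in that position. So $L_\pi$ has the acyclic complex $\langle\rr,\gh\rangle$ as a tensor factor, and we may discard $\pi$.

We claim that the remaining summands of \eqref{eqpage} contain no non-zero invariant vector of degree below $\frac{dn}2-\epsilon$. Let $y\otimes w$, with $y\in H_e(M_\pi;\cO_\pi)$, be a non-zero component of an invariant vector. It is fixed by every permutation preserving $\pi$ and $w$. This has two consequences.

First, each block $B$ contains $g_B\leq1$ ghosts. Indeed, transposing two ghosts in one block would fix $y$ by Lemma \ref{lemthom} and negate $w$. Second, let $q$ be the number of blocks consisting of one real letter and one ghost. The group $\fS_q$ permuting these blocks acts on $w$ by the sign. So $y$ is anti-invariant, and $e\geq q-\epsilon$ by Lemma \ref{lempairs}.

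The total degree of $y\otimes w$ is
\[e+\sum_B\bigl(d(|B|-1)-g_B\bigr).\]
Each of the $q$ blocks just considered contributes $d-1=\frac d2|B|-1$ to the sum. Any other block of size two contributes $\frac d2|B|$. A block of size at least three contributes at least $d(|B|-1)-1\geq\frac d2|B|$. The total degree is therefore at least $(q-\epsilon)+(\frac{dn}2-q)=\frac{dn}2-\epsilon$.
\end{proof}

\begin{example}
If $\lambda=2$, then $K_2$ is a subcomplex of the acyclic complex $C_*(M^2)\otimes\langle\rr,\gh\rangle^{\otimes2}$ with quotient $C_*(M^2,F_2(M))$. For orientable $M$ this gives $H_{d-1}(K_2)^{\fS_2}\cong\Q$, so the bound is attained.
\end{example}

\section{The proof for manifolds of even dimension}\label{seceven}

In this section we show that $E_n$ computes the homology of $X_n$. We then filter it so that its quotients are products of the complexes $K_m$ with powers of $M$.

\begin{lemma}\label{lemmodel}
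The map $\iota\colon C_*(X_n)\to E_n$ given by $c\mapsto c\otimes(\rr+\ff)^{\otimes n}$ is an equivariant quasi-isomorphism.
\end{lemma}

\begin{proof}
It is a chain map into $E_n$ because $\rr+\ff$ is a cycle and $X_n\subset U_w$ for every $w$. Taking the coefficient of $\rr^{\otimes n}$ is a chain map $E_n\to C_*(X_n)$ that is left inverse to $\iota$. Filter its kernel by the number of real letters. Since $U_w$ depends only on the real positions of $w$, the quotients are sums of complexes $C_*(U_w)\otimes\langle\ff,\gh\rangle^{\otimes s}$ with $s\geq1$. These are acyclic.
\end{proof}

Let $\mathrm{pr}\colon M^{n+1}\to M^n$ delete the last entry. Define $T\colon E_{n+1}\to E_n$ by
\[T(c\otimes w\ff)=\mathrm{pr}_*c\otimes w,\qquad T(c\otimes w\rr)=T(c\otimes w\gh)=0.\]
This makes sense because $U_{w\ff}=U_w\times M$. It is an $\fS_n$-equivariant chain map, because taking the coefficient of $\ff$ is a chain map $I\to\Q$. Moreover $T\iota=\iota\,\mathrm{pr}_*$, so $T$ induces the transfer on invariants.

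\begin{proof}[Proof of Theorem \ref{main} for even $d$]
Let $\Phi$ be the mapping cone of $T\colon E_{n+1}^{\fS_{n+1}}\to E_n^{\fS_n}$, shifted down by one degree. By Lemma \ref{lemmodel} there is an exact sequence
\[H_i(\Phi)\to H_i(X_{n+1})^{\fS_{n+1}}\xrightarrow{\ \tau\ }H_i(X_n)^{\fS_n}\to H_{i-1}(\Phi).\]
It therefore suffices to show that $H_i(\Phi)=0$ in the stated ranges.

Filter $E_n$ by the subcomplexes spanned by the words with at least $m$ letters other than $\ff$. The quotient $\mathrm{gr}^mE_n$ has one direct summand for each choice of the $n-m$ free positions, and $\fS_n$ permutes these summands transitively. The summand in which the free positions come last is
\[\bigoplus_{w\in\{\rr,\gh\}^m}C_*(U_w\times M^{n-m})\otimes w.\]
The Eilenberg--Zilber map is a quasi-isomorphism from $K_m\otimes C_*(M^{n-m})$ to this summand. It is natural, and in particular equivariant for the stabilizer $\fS_m\times\fS_{n-m}$. Hence
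\[H_*(\mathrm{gr}^mE_n)^{\fS_n}\cong H_*(K_m)^{\fS_m}\otimes H_*(M^{n-m})^{\fS_{n-m}}.\]

The map $T$ preserves the filtrations. For $m\leq n$, it induces on these groups the identity of the first factor tensored with the map of Lemma \ref{lemsym}. For $m=n+1$ its target is zero. So $\Phi$ has a finite filtration with
\begin{equation}\label{eqfinal}
H_*(\mathrm{gr}^m\Phi)\cong H_*(K_m)^{\fS_m}\otimes P_{n+1-m}\qquad(0\leq m\leq n+1).
\end{equation}

By Proposition \ref{propvanish}, the group \eqref{eqfinal} vanishes in degrees below
\[\tfrac d2m-1+(a+1)(n+1-m)\ \geq\ \min(a+1,\tfrac d2)(n+1)-1.\]
This proves (iii), and (i) is the case $a=0$.

If $M$ is not an orientable surface, then $\epsilon=0$ or $d\geq4$, so $\frac d2m-\epsilon\geq m$ for all $m\geq1$. Thus $H_*(K_m)^{\fS_m}$ vanishes in degrees below $m$, and this also holds for $m=0$. So \eqref{eqfinal} vanishes in degrees below $m+(n+1-m)=n+1$, which proves (ii).
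\end{proof}

\begin{remark}\label{remstab}
Let $M$, of any dimension $d\geq2$, be the interior of a manifold with non-empty boundary. Adding a particle near the boundary gives the stabilization map $t\colon H_*(X_n/\fS_n)\to H_*(X_{n+1}/\fS_{n+1})$. It is an isomorphism whenever $\tau$ is, by the following form of an argument of Dold \cite{Do}, also used in \cite{RW,KMT}. Let $D$ be the sum over all ways of deleting one particle, which is a non-zero multiple of $\tau$. The deleted particle is either the new one or an old one, so $Dt=1+tD$. Induction gives $t^sD^s=\prod_{u=0}^{s-1}(tD-u)$, and this vanishes on $H_*(X_n/\fS_n)$ for $s>n$. So $tD$ is annihilated by a polynomial with non-negative roots, and $Dt=1+tD$ is invertible.
\end{remark}

\end{document}
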